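# Short proofs of regularity and existence for the fully nonlinear one-phase problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carducci and Velichkov proved that flat free boundaries of the fully nonlinear one-phase problem are $C^{2,\alpha}$. We derive their theorem from one compactness lemma, which holds for arbitrary quadratic polynomials and at interior and free boundary points alike. We also give a short proof of their existence theorem, with no auxiliary obstacle or Dirichlet problem. The Lipschitz assertion of that theorem needs an additional hypothesis, as we show by an example.

## 1. Results

Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda,\Lambda$. Throughout, $F,f,g$ are continuous, $F(0,0,x)=0$, $|f|\le K$, $0<\gamma_0\le g\le K$, and
$$\mathcal M^-(N)-K|\xi-\eta|\le F(M+N,\xi,x)-F(M,\eta,x)\le \mathcal M^+(N)+K|\xi-\eta|.\tag{1}$$
Where stated, we also assume that for a modulus of continuity $\omega$,
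$$|F(M,\xi,x)-F(M,\xi,y)|\le\omega(|x-y|)\,(1+|\xi|+|M|).\tag{2}$$
Write
$$H[\psi]=F(D^2\psi,\nabla\psi,x)-f(x),\qquad G(\xi,x)=|\xi|-g(x,\xi/|\xi|),\qquad G[\psi]=G(\nabla\psi,x).$$

For a continuous $u\ge0$ in $B_1\subset\mathbb R^d$, put $\Omega=\{u>0\}$ and $\Gamma=\partial\Omega\cap B_1$. We call $u$ a *solution* if $H[u]=0$ in $\Omega$ in the viscosity sense and, for all $x\in\Gamma$ and $\varphi\in C^1$ with $\nabla\varphi(x)\ne0$:

- $G[\varphi](x)\ge0$ if $\varphi_+$ touches $u$ from above at $x$;
- $G[\varphi](x)\le0$ if $\varphi$ touches $u$ from below at $x$.

Constants are *universal* if they depend only on $d,\lambda,\Lambda,K,\gamma_0$ and the exponent $\beta$ below.

**Theorem 1 (flatness implies $C^{2,\alpha}$).** *Let $\beta\in(0,1]$. Assume that each $F(\cdot,\xi,x)$ is convex or concave, that (2) holds with $\omega(s)=Ks^\beta$, and that $\|f\|_{C^{0,\beta}},\|g\|_{C^{1,\beta}}\le K$. There are universal $\alpha_0\in(0,1)$ and $\bar\varepsilon>0$ with the following property. Let $\alpha=\min\{\alpha_0,\beta\}$, and let $u$ be a solution such that, for some unit vector $\nu$,*
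$$(g(0,\nu)\,x\cdot\nu-\bar\varepsilon)_+\le u\le (g(0,\nu)\,x\cdot\nu+\bar\varepsilon)_+\quad\text{in }B_1 .$$
*Then $u\in C^{2,\alpha}(\overline\Omega\cap B_{1/2})$ with a universal bound, and $\Gamma\cap B_{1/2}$ is a $C^{2,\alpha}$ hypersurface.*

This is [CV, Theorem 1.5], with the endpoint $\alpha=\beta$ added when $\beta\le\alpha_0$.

For existence we use the definitions of [CV]. A continuous $w\ge0$ is *admissible* if $H[w]\le0$ in $\{w>0\}$ and, at each of its free boundary points $x_0$, one of the following holds:

- $w=o(|x-x_0|)$;
- some $\varphi_+$ touches $w$ from above, where $\varphi\in C^1$, $\nabla\varphi(x_0)\neq0$ and $G[\varphi](x_0)<0$.

A *strict minorant* is a function $0\le\underline u\in C(\overline B_1)$ with $H[\underline u]\ge0$ in $\{\underline u>0\}$ that is touched from below, at each of its free boundary points in $B_1$, by some $\varphi\in C^1$ with $G[\varphi]>0$ there.

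**Theorem 2 (existence).** *Let $\underline u$ be a strict minorant and let $\phi\in C(\partial B_1)$ satisfy $\phi\ge\underline u$. Let $\mathcal S$ be the set of $w\in C(\overline B_1)$ that are admissible in $B_1$ and satisfy $w\ge\underline u$ in $\overline B_1$ and $w\ge\phi$ on $\partial B_1$. Put $u=\inf\mathcal S$.*

*(a) $\mathcal S\neq\emptyset$, $u\in C(\overline B_1)$, $u=\phi$ on $\partial B_1$, and $u$ is a solution.*

*(b) For $R<1$ we have $\sup_{B_r(x)}u\ge cr$ whenever $x\in\overline\Omega\cap B_R$ and $r<r_*$. Here $c,r_*>0$ depend only on $R$, $\underline u$ and universal quantities.*

*(c) If (2) holds, then $u$ is Lipschitz in $B_R$. The constant depends only on $R$, $\omega$, $\max\phi$, $\max\underline u$ and universal quantities.*

This is [CV, Theorem 1.4], except that (c) is asserted there without (2). Section 5 shows that it is false in that generality.

### Previous work

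Caffarelli [C] developed the viscosity theory. De Silva [D] proved that flatness implies $C^{1,\alpha}$ by a partial Harnack inequality and linearization, and [DFS1] extends this to fully nonlinear equations. For the Laplacian, the step from $C^{1,\alpha}$ to $C^{2,\alpha}$ is carried out in [DFS2] and [LZ2]. Perron solutions were constructed in [C, W, DFS3, STV]. In the generality above, the only proofs I know are those of [CV]. That paper also deduces higher regularity from Theorem 1 by the classical hodograph transform, which I do not repeat.

### What is new

Like [CV], we prove Theorem 1 by De Silva's linearization and Caffarelli's polynomial iteration, using the same estimate for the limit problem. Three things become simpler.

1. **The polynomials are unconstrained.** In [CV] they must solve a frozen equation and boundary condition exactly, so their slope and Hessian must be corrected at every step. We show that closeness to $u$ already bounds the defects in these conditions. The next polynomial is then the old one plus a Taylor polynomial.
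2. **No equicontinuity near the free boundary is needed.** We use the half-relaxed limits of Barles and Perthame [BP]. One barrier argument for the constant-coefficient limit problem replaces the partial Harnack inequality, its iteration and the Hausdorff convergence of graphs.
3. **All points of $\overline\Omega$ are treated alike.** Whitney's theorem finishes the proof, with no matching of interior and boundary estimates. There is also no preliminary $C^{1,\alpha}$ stage.

Our proof of Theorem 2 uses only explicit barriers and an idea of Koike [K]. It needs no obstacle problem, boundary $C^{1,\alpha}$ estimate, or comparison between two viscosity solutions.

## 2. Standard tools

Let $\mathcal L^\pm\psi=\mathcal M^\pm(D^2\psi)\pm K|\nabla\psi|$, so that $\mathcal L^-\psi-K\le H[\psi]\le\mathcal L^+\psi+K$. Besides elementary viscosity theory [CIL], we use four results. None concerns free boundaries.

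**(KS) Krylov–Safonov estimates** ([CC, Ch. 4], [KS]). Let $r\le1$, and let $w\ge0$ be bounded and lower semicontinuous with $\mathcal L^-w\le A$ in $B_{2r}$. Then, for universal $p_0,C>0$,
$$\Big(|B_r|^{-1}\int_{B_r}w^{p_0}\Big)^{1/p_0}\le C\big(\inf_{B_r}w+Ar^2\big).$$
(The semicontinuous case follows from the continuous one by inf-convolution.) If $w$ is continuous and also $\mathcal L^+w\ge-A$, the same bound holds for $\sup_{B_r}w$ (Harnack's inequality), and $w$ satisfies interior Hölder estimates.

**(R) The model problem** ([LZ1, Theorem 1.3]). Let $E(M)$ be convex or concave and satisfy (1). Let $\tau$ be a constant vector with $\tau_d=1$ and $|\tau|\le1+2K/\gamma_0$, and let $\ell$ be affine. Continuous viscosity solutions of
$$E(D^2v)=0\ \text{ in }B_{3/4}^+,\qquad \tau\cdot\nabla v+\ell(y')=0\ \text{ on }T=B_{3/4}\cap\{y_d=0\}\tag{3}$$
satisfy
$$\|v\|_{C^{2,\bar\alpha}(\overline{B_{1/2}^+})}\le C\big(\|v\|_\infty+|E(0)|+|\ell(0)|+|\nabla\ell|\big)$$
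with universal $\bar\alpha\in(0,1)$ and $C$. The interior version is the Evans–Krylov theorem [CC, Theorem 6.6]. We take $\bar\alpha$ valid for both and fix $\alpha_0\in(0,\bar\alpha)$.

**(W) Whitney's theorem** ([St, Ch. VI, Theorem 4]). Let $P_z$ be quadratic polynomials with bounded coefficients, indexed by the points of a compact set. Suppose that $|D^j(P_z-P_{z'})(z)|\le C|z-z'|^{2+\alpha-j}$ for $j=0,1,2$. Then the $P_z$ are the Taylor polynomials of a function in $C^{2,\alpha}(\mathbb R^d)$ with controlled norm.

**(G) Interior gradient estimate** ([CC, Theorem 8.3], [Sw]). If (2) holds and $H[u]=0$ in $B_s(x)\subset B_1$, then $u\in C^1$ there and $|\nabla u(x)|\le C_\omega(1+s^{-1}\sup_{B_s(x)}|u|)$. This is used only for Theorem 2(c).

We also use the polynomial $b_N(y)=|y'|^2+y_d-Ny_d^2$. It satisfies
$$\mathcal M^+(D^2b_N)=2\Lambda(d-1)-2\lambda N,\qquad b_N(y)\ge|y|^2-2(y_d)_-\quad\text{for }|y|\le\tfrac1{N+1}.\tag{4}$$
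Fix a universal $N_0\ge7$ with $\mathcal M^+(D^2b_{N_0})\le-1$. Put $b=b_{N_0}$ and $\sigma=1/(N_0+1)\le1/8$.

## 3. Proof of Theorem 1

Say that $u$ is *$\varepsilon$-close to $P$ in $B_r(z)$* if
$$u-P\ge-\varepsilon r^2\ \text{ in }B_r(z),\qquad u-P\le\varepsilon r^2\ \text{ in }\overline\Omega\cap B_r(z).$$

**Lemma.** *There are universal $\rho\in(0,1/16)$ and $C_0$ such that, for every $L$, the following holds with some $\delta>0$ depending only on $L$ and universal quantities. Let $u$ be a solution, and let*
$$z\in\overline\Omega,\qquad B_r(z)\subset B_1,\qquad \varepsilon\le1,\qquad r^\beta\le\delta\varepsilon .$$
*Suppose $u$ is $\varepsilon$-close in $B_r(z)$ to a quadratic polynomial $P$ with $\gamma_0/2\le|\nabla P(z)|\le2K$ and $|D^2P|\le L$. Then $u$ is $\rho^\alpha\varepsilon$-close in $B_{\rho r}(z)$ to a quadratic polynomial $P'$ with*
$$|D^j(P'-P)(z)|\le C_0\,\varepsilon r^{2-j},\qquad j=0,1,2.$$

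**Proof.** Take any sequence of data, solutions and polynomials satisfying the hypotheses with $L$ fixed and $\delta=\delta_n\to0$. It suffices to obtain the conclusion along a subsequence, with universal $\rho$ and $C_0$. We mostly omit the index $n$. Terms $O(\cdot)$ and $o(1)$ may depend on $L$, but constants $C$ do not. Note that $r\to0$.

Rotate so that $p=\nabla P(z)=ae_d$ with $a>0$, and let $t_n=u(z)/(ar)\ge0$. We first assume $t_n\le1/4$ and treat the other case at the end. For $y\in B_{3/4}$ put
$$x=z+r(y-t_ne_d),\qquad v_n(y)=\frac{(u-P)(x)}{\varepsilon r^2}.$$
Let $\Omega_n,\Gamma_n$ denote $\Omega,\Gamma$ in the variable $y$. Then $v_n\ge-1$ everywhere and $v_n\le1$ on $\overline\Omega_n$. Since $P(x)=ary_d+O(r^2)$, closeness gives
$$u>0\ \text{ for } y_d>C_Lr,\qquad u=0\ \text{ for }y_d<-C_Lr.\tag{5}$$

*Step 1: linearization.* Let $\varphi$ range over a bounded subset of $C^2$, and put $\psi(x)=P(x)+\varepsilon r^2\varphi(y)$. By (1), (2) and $r^\beta=o(\varepsilon)$,
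$$\varepsilon^{-1}H[\psi]=E_n(D^2\varphi)+o(1),\qquad E_n(M):=\varepsilon^{-1}\big(F(D^2P+\varepsilon M,p,z)-f(z)\big).\tag{6}$$
Let $\tau_n=\nabla_\xi G(p,z)$. Then $\tau_n\cdot e_d=1$ and $|\tau_n|\le1+2K/\gamma_0$. With the bounded vector $V=D^2P\,\tau_n+\nabla_xG(p,z)$, Taylor's formula gives
$$G[\psi]=G(p,z)+V\cdot(x-z)+\varepsilon r\,\tau_n\cdot\nabla\varphi+O(r^{1+\beta}).$$
On $\Gamma_n$ we have $x-z=r(y',-t_n)+O(r^2)$ by (5). Hence, for an affine function $\ell_n$ independent of $\varphi$,
$$(\varepsilon r)^{-1}G[\psi]=\tau_n\cdot\nabla\varphi+\ell_n(y')+o(1)\quad\text{on }\Gamma_n .$$

Suppose $v_n-\varphi$ has a local maximum *relative to $\overline\Omega_n$* at $y$. Then $(\psi+\text{const})_+$ touches $u$ from above, so
$$\begin{cases}E_n(D^2\varphi(y))\ge-o(1)&\text{if }y\in\Omega_n,\\ \tau_n\cdot\nabla\varphi(y)+\ell_n(y')\ge-o(1)&\text{if }y\in\Gamma_n.\end{cases}\tag{7}$$
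At an *unrestricted* local minimum the reverse inequalities hold. Such a minimum lies in $\overline\Omega_n$, because $\nabla\psi\neq0$.

*Step 2: the defects $E_n(0)$ and $\ell_n$ are bounded.* For large $n$ we have $\overline B_{1/8}(e_d/2)\subset\Omega_n$, so $|v_n|\le1$ on this ball. Thus $v_n-200|y-e_d/2|^2$ has an interior maximum there, and $v_n+200|y-e_d/2|^2$ has an interior minimum. By (7) and ellipticity, $|E_n(0)|\le C$.

Next let $y_0\in T$ with $|y_0|\le1/2$, and take $\varphi=Ab(\cdot-y_0)$. Choose $A$ universal and so large that $A\sigma^2>2$ and $E_n(D^2\varphi)\le-1$, $E_n(-D^2\varphi)\ge1$. By (4) and (5), the maximum of $v_n-\varphi$ over $\overline\Omega_n\cap\overline B_\sigma(y_0)$ is not attained on $\partial B_\sigma(y_0)$. By (7) it is attained on $\Gamma_n$, and $\ell_n\ge-C$ at that point. Minimizing $v_n+\varphi$ over $\overline B_\sigma(y_0)$ likewise gives a point of this ball where $\ell_n\le C$.

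Choose $e$ with $|e|\le1$ and $\nabla\ell_n\cdot e=|\nabla\ell_n|$. Use $y_0'=-e/2$ in the first statement and $y_0'=e/2$ in the second. Since $\sigma\le1/8$, we get
$$|\ell_n(0)|+\tfrac38|\nabla\ell_n|\le C.$$
Along a subsequence, therefore, $t_n\to t$, $\tau_n\to\tau$, $\ell_n\to\ell$, and $E_n\to E$ locally uniformly. These limits are as in (R), with universal bounds on $E(0)$ and $\ell$.

*Step 3: the limit problem.* By (6) with $\varphi=0$, we have $|H[P]|\le C\varepsilon$. So (1) gives $\mathcal L^-v_n\le C$ and $\mathcal L^+v_n\ge-C$ in $\Omega_n$. By (KS), a further subsequence converges locally uniformly in the open half-ball $B^+_{3/4}$ to a function $v$. Define
$$\overline v(y)=\limsup_{n\to\infty,\ \overline\Omega_n\ni\tilde y\to y}v_n(\tilde y),\qquad \underline v(y)=\liminf_{n\to\infty,\ \tilde y\to y}v_n(\tilde y).$$
These are upper and lower semicontinuous respectively, and both equal $v$ in $B^+_{3/4}$. On $D=B_{3/4}^+\cup T$ we have $-1\le\underline v\le\overline v\le1$. For $y_d<0$ we have $\overline v=-\infty$ and $\underline v=+\infty$, by (5) and the expansion of $P$.

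We claim that $\overline v$ is a subsolution of (3). Suppose $\overline v-\varphi$ has a strict local maximum on $D$ at $y_0$. Along a subsequence, $v_n-\varphi$ then has local maxima relative to $\overline\Omega_n$ at points tending to $y_0$. By (7), either $E(D^2\varphi(y_0))\ge0$, or $y_0\in T$ and $\tau\cdot\nabla\varphi(y_0)+\ell(y_0')\ge0$.

If $y_0\in T$, apply this to $\varphi+\eta b_N(\cdot-y_0)$, with $N$ so large that the first alternative fails. Letting $\eta\downarrow0$ gives the boundary inequality for $\varphi$. This proves the claim. In the same way, $\underline v$ is a supersolution.

*Step 4: $\overline v=\underline v$ on $T$.* Fix $y_0\in T$. We show that
$$v(y_0+se_d)\to\underline v(y_0)\quad\text{as }s\downarrow0.\tag{8}$$
The same argument applied to $-\overline v$ shows that this limit also equals $\overline v(y_0)$.

Let $q(y)=1+y_d+Ny_d^2-|y-y_d\tau|^2$, with $N$ so large that $\mathcal M^-(D^2q)\ge1$. Then $\tau\cdot\nabla q=1$ on $\{y_d=0\}$. The set $Q=\{q\ge0,\ 0\le y_d\le1\}$ is compact, say $Q\subset B_R$. On $B_{2R}\cap\{y_d\ge0\}$ put
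$$w_s(y)=\underline v(y_0+sy)-\inf_{B_{2Rs}(y_0)}\underline v\ \ge0 .$$
By lower semicontinuity $w_s(0)\to0$, so (8) says that $w_s(e_d)\to0$.

In $B_{2R}^+$ the function $w_s$ is continuous, with $\mathcal M^-(D^2w_s)\le Cs^2$ and $\mathcal M^+(D^2w_s)\ge-Cs^2$. On the flat boundary, $\tau\cdot\nabla w_s\le Cs$ in the viscosity sense.

If (8) fails, the interior Harnack inequality gives $\kappa>0$ and a sequence $s\to0$ with $w_s\ge\kappa q$ on $Q\cap\{y_d=1\}$. This inequality also holds where $q=0$, but it fails at the origin for small $s$. So $w_s-\kappa q$ attains its minimum over $Q$ at a point with $q>0$ and $y_d<1$. Testing there gives $\kappa\le Cs^2$ or $\kappa\le Cs$, a contradiction.

*Step 5: conclusion.* Thus $v=\overline v=\underline v$ is a continuous solution of (3) on $D$. Let $\pi$ be its second-order Taylor polynomial at $te_d$. By (R), $\pi$ has universally bounded coefficients. Since $\alpha<\bar\alpha$, there is a small universal $\rho$ with
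$$|v-\pi|\le C\rho^{2+\bar\alpha}<\rho^{2+\alpha}\quad\text{on }D\cap\overline B_\rho(te_d).$$
By the definitions of $\underline v$ and $\overline v$, for large $n$,
$$v_n-\pi\ge-\rho^{2+\alpha}\ \text{ in }B_\rho(t_ne_d),\qquad v_n-\pi\le\rho^{2+\alpha}\ \text{ in }\overline\Omega_n\cap B_\rho(t_ne_d).$$
So $P'(x)=P(x)+\varepsilon r^2\pi(y)$ has the required properties.

Finally, suppose $t_n>1/4$ along a subsequence. Then $B_{r/8}(z)\subset\Omega$ for large $n$, and we use instead $x=z+ry$ with $y\in B_{1/8}$. Paraboloids bound $E_n(0)$ as in Step 2. As in Step 3, a subsequence of $v_n$ converges locally uniformly to a solution of $E(D^2v)=0$. Step 5 then applies at the origin, with the Evans–Krylov estimate. ∎

**Proof of Theorem 1.** Let $L=C_0/(1-\rho^\alpha)$, and take $\delta$ from the Lemma. Choose $r_0\le1/8$ with $r_0^\beta\le\delta$ and $Lr_0\le\gamma_0/4$. Set
$$\bar\varepsilon=r_0^2,\qquad r_k=\rho^kr_0,\qquad\varepsilon_k=\rho^{k\alpha},\qquad P_0=g(0,\nu)\,x\cdot\nu .$$

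Fix $z\in\overline\Omega\cap\overline B_{3/4}$. By hypothesis, $u$ is $1$-close to $P_0$ in $B_{r_0}(z)$. The Lemma gives inductively polynomials $P_k$ to which $u$ is $\varepsilon_k$-close in $B_{r_k}(z)$. Its hypotheses persist: $r_k^\beta\le\delta\varepsilon_k$ because $\alpha\le\beta$, and summing the increments gives
$$|D^2P_k|\le L,\qquad|\nabla P_k(z)-g(0,\nu)\nu|\le\gamma_0/4 .$$
The $P_k$ converge to a polynomial $P_z$ that obeys the same bounds, with $|P_k-P_z|\le C\varepsilon_kr_k^2$ in $B_{r_k}(z)$. Hence $P_z(z)=u(z)$, and in $B_{r_0}(z)$,
$$u-P_z\ge-C|x-z|^{2+\alpha}\ \text{ everywhere},\qquad u-P_z\le C|x-z|^{2+\alpha}\ \text{ on }\overline\Omega.\tag{9}$$

The first inequality and the bounds on $P_z$ show that $B_{s/4}(z+s\nu)\subset\Omega$ for all $s\le s_0$, where $s_0<r_0/3$ is universal. Let $z'\in\overline\Omega\cap\overline B_{3/4}$ with $s=|z-z'|\le s_0$. Then (9) gives $|P_z-P_{z'}|\le Cs^{2+\alpha}$ on that ball. Since these are quadratic polynomials,
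$$|D^j(P_z-P_{z'})(z)|\le Cs^{2+\alpha-j},\qquad j=0,1,2 .$$
For $s>s_0$ this bound is trivial. By (W), there is $U\in C^{2,\alpha}(\mathbb R^d)$, with universal norm, such that $U=u$ and $\partial_\nu U>0$ on $\overline\Omega\cap\overline B_{3/4}$.

By the implicit function theorem, each $z\in\Gamma\cap B_{1/2}$ has a neighbourhood in which $\{U=0\}$ is a $C^{2,\alpha}$ graph and $\{U>0\}$ is connected. There $\Omega$ is a nonempty open subset of $\{U>0\}$. It is also relatively closed, since $U=0$ on $\Gamma$. So $\Omega=\{U>0\}$ and $\Gamma=\{U=0\}$ near $z$. ∎

## 4. Proof of Theorem 2

We start with two observations. Call $\psi\in C^2$ a *barrier* if $H[\psi]>0$, $\nabla\psi\ne0$ and $G[\psi]>0$.

**(A) Comparison.** *Let $\psi\in C(\overline V)$ be a barrier in an open set $V\subset B_1$, and let $w\in\mathcal S$ or $w=u$. If $\psi\le w$ on $\partial V$, then $\psi\le w$ in $V$.*

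It suffices to treat $w\in\mathcal S$. Suppose $w-\psi$ has a local minimum at $x\in V$. Since $H[\psi]>0$, we have $w(x)=0$. By admissibility, $w(x+y)\le(p\cdot y)_++o(|y|)$, where $p=0$ or $G(p,x)<0$. Hence $\nabla\psi(x)\cdot y\le(p\cdot y)_+$ for all $y$, so $\nabla\psi(x)=sp$ with $0\le s\le1$. This is impossible for a barrier.

**(B) Gluing.** *Let $B\Subset B_1$ be a ball, and let $\psi$ be admissible near $\overline B$ with $\psi\ge\underline u$ in $B$. Suppose that near each point of $\partial B$ some member of $\mathcal S$ is $\le\psi$; this is automatic at points where $u<\psi$. Then some member of $\mathcal S$ is $\le\psi$ in $B$.*

Admissibility is local. It is also preserved by minima, because a free boundary point of $\min(w_1,w_2)$ is one of some $w_i$, and the condition there passes to the smaller function. By compactness, a single $w\in\mathcal S$ is therefore $\le\psi$ near $\partial B$. Replace $w$ by $\min(w,\psi)$ in $B$.

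Let $\zeta(s)=A_0(1-s^{-m})$ and $\zeta_{r,z}(x)=r\zeta(|x-z|/r)$. For $m$ and then $A_0$ large and universal, a direct computation gives, for $r\le1$,
$$\mathcal L^+\zeta_{r,z}\le-1/r,\qquad|\nabla\zeta_{r,z}|\ge1\qquad\text{on }\{r\le|x-z|\le4r\}.$$

*Step 1: boundary values.* Let $x_0\in\partial B_1$ and $\eta>0$. On $\overline B_1$, the function $\zeta_{1,2x_0}$ vanishes at $x_0$ and is positive elsewhere. For large $A$, the positive function $\phi(x_0)+\eta+A\zeta_{1,2x_0}$ belongs to $\mathcal S$. Also $\phi(x_0)-\eta-A\zeta_{1,2x_0}$ is a barrier lying below $\phi$ on $\partial B_1$. By (A), $u$ lies between these two functions. So $u$ is continuous at $x_0$, with value $\phi(x_0)$. The same construction gives $u\le C+\max\phi+\max\underline u$.

*Step 2: envelopes of positive members.* For a ball $B\Subset B_1$, let $\mathcal S_B=\{w\in\mathcal S:w>0\text{ in }B\}$ and $h=h_B=\inf\mathcal S_B$. We claim that $h$ is continuous in $B$, and that
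$$H[h]\le0\ \text{ and }\ \mathcal L^+h\ge-K\ \text{ in }B,\qquad H[h]=0\ \text{ in }B\cap\{h>0\}.$$

The function $h$ is bounded and upper semicontinuous. Let $\varphi\in C^2$ touch it strictly from above at $x\in B$. If $h(x)=0$, then $\varphi$ has a local minimum at $x$, so $\mathcal L^+\varphi(x)\ge0$.

Suppose $h(x)>0$ and $H[\varphi](x)<0$. Then $h(x)>\underline u(x)$, since otherwise $\varphi$ would touch $\underline u$. For a small ball about $x$ and small $\eta>0$, the function $\varphi-\eta$ is a supersolution, exceeds $\underline u$, and exceeds $h$ on the boundary of the ball. The construction in (B), carried out in $\mathcal S_B$, gives $h(x)\le h(x)-\eta$, which is absurd. This proves both subsolution inequalities.

For continuity we follow [K]. Let $M_r$ and $m_r$ be the supremum and infimum of $h$ on $B_r(x)$. Apply the first inequality of (KS) to $M_{2r}-h$. Apply it also to each $w-m_{2r}\ge h-m_{2r}$ with $w\in\mathcal S_B$, and take the infimum over $w$. Adding the results gives
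$$M_{2r}-m_{2r}\le C\big((M_{2r}-M_r)+(m_r-m_{2r})+r^2\big).$$
The right side tends to $0$ as $r\to0$, since $M_r$ and $m_r$ are monotone and bounded. So $h$ is continuous. Being a continuous infimum of supersolutions, it satisfies $H[h]\le0$.

*Step 3: continuity and the interior equation.* Let $w\in\mathcal S$ and $w(z)=0$. We claim that
$$u(x)\le C|x-z|\qquad\text{whenever }3|x-z|<1-|z|.\tag{10}$$
Let $2r=\operatorname{dist}(x,\{w=0\})$, which we may assume positive, and let $B=B_{2r}(x)$. Since $h_B\ge u$, Harnack's inequality gives
$$w\ge h_B\ge c\,u(x)-Cr^2\quad\text{on }\overline B_r(x).$$
If $u(x)/r$ exceeds a large universal constant, the barrier $(K+1)(r\zeta(4)-\zeta_{r,x})$ lies below $w$ on the boundary of $B_{4r}(x)\setminus\overline B_r(x)$. By (A), $w>0$ on $\partial B_{2r}(x)$. This contradicts the choice of $r$ and proves (10).

Let $Z$ be the closure in $B_1$ of the union of the zero sets of all $w\in\mathcal S$. Then (10) extends to $z\in Z$, so $u$ vanishes and is continuous at each point of $Z$. On a ball $B\Subset B_1\setminus Z$ we have $u=h_B$. Hence $u\in C(\overline B_1)$ and $H[u]=0$ in $\Omega$.

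Repeating the argument with $u$ in place of both $w$ and $h_B$ now proves (10) for every zero $z$ of $u$.

*Step 4: the supersolution condition.* Consider a point of $\Gamma$ and a test function $\varphi$ there. Choose coordinates in which the point is $0$ and $\nabla\varphi(0)=ae_d$, with $a>0$. Near $\overline B_{\sigma r}$ define
$$\psi^\pm(x)=ax_d\pm\eta r\big(b(x/r)-\sigma^2/2\big).$$
Then $\nabla\psi^\pm=ae_d+O(\eta)$ and $\pm H[\psi^\pm]\le O(1)-\eta/r$. We fix $\eta\le a/2$ small and then let $r\to0$.

Suppose $\varphi$ touches $u$ from below and $G[\varphi](0)>0$. Then $\psi^-$ is a barrier. For $|y|=\sigma$, the inequality $u\ge\varphi_+$ and (4) give
$$r^{-1}(u-\psi^-)(ry)\ge a(y_d)_-+\eta\big(b(y)-\sigma^2/2\big)-o(1)\ge\eta\sigma^2/2-o(1)>0 .$$
By (A), $u(0)\ge\psi^-(0)>0$, a contradiction.

It follows that $u>0$ on $\overline{\{\underline u>0\}}\cap B_1$. Otherwise a test function from the definition of $\underline u$ would violate the condition just proved.

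*Step 5: non-degeneracy.* Let $\theta=\gamma_0/(2\zeta'(1))$. For $r\le\min\{1,\theta/K\}$, the function $\theta(\zeta_{r,z})_+$ is admissible in $B_{4r}(z)\cap B_1$. So (B) gives:

$(*)$ If $\overline B_{2r}(z)\subset B_1$, and on this ball $\underline u=0$ and $u<\theta\zeta(2)r$, then some $w\in\mathcal S$ vanishes in $B_r(z)$.

Let $z\in\overline\Omega\cap B_R$, and assume also $4r\le1-R$. If $\underline u=0$ on $\overline B_{2r}(z)$, then $(*)$ forces $\sup_{B_{2r}(z)}u\ge\theta\zeta(2)r$. Otherwise this supremum is at least the minimum of $u$ on $\overline{\{\underline u>0\}}\cap\overline B_{(1+R)/2}$, which is positive by Step 4. That minimum is smallest for $\phi=\underline u|_{\partial B_1}$, so the bound is independent of $\phi$. This proves (b).

*Step 6: the subsolution condition.* Let $\varphi_+$ touch $u$ from above at a point of $\Gamma$. By (b), $\nabla\varphi\ne0$ there. Use the notation of Step 4, and suppose $G[\varphi](0)<0$. Then $\psi=\max(\psi^+,0)$ is admissible near $\overline B_{\sigma r}$, and $\underline u=0$ there by Step 4.

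We check the hypothesis of (B) at a point $ry$ with $|y|=\sigma$.

- If $ry\notin\overline\Omega$, then by $(*)$ some member of $\mathcal S$ vanishes near $ry$.
- If $ry\in\overline\Omega$, then $0\le u(ry)\le r(ay_d+o(1))$. Hence $(y_d)_-=o(1)$, and (4) gives $r^{-1}(\psi^+-u)(ry)\ge\eta\sigma^2/2-o(1)>0$.

Thus $u\le\psi$ in $B_{\sigma r}$. But $\psi=0$ near $0$, which contradicts $0\in\Gamma$. This completes (a).

*Step 7: the Lipschitz bound.* Assume (2). For $x\in\Omega$ let $s=\min\{\operatorname{dist}(x,\{u=0\}),(1-|x|)/5\}$. Harnack's inequality, (G) and (10) give
$$|\nabla u(x)|\le C\Big(1+\frac{u(x)}s\Big)\le C\Big(1+\frac{\max u}{1-|x|}\Big).$$
Since $u$ is continuous and vanishes outside $\Omega$, (c) follows. ∎

## 5. Hypothesis (2) cannot be dropped from Theorem 2(c)

The example is in the spirit of Safonov [Sa]. In $\mathbb R^4$ let
$$W(x)=|x|^{-3/2}(x_1^2+x_2^2-x_3^2-x_4^2),\qquad W(0)=0.$$
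For $x\neq0$ and a unit vector $e\perp x$ in the $(x_1,x_2)$-plane, $\partial_{ee}W\ge\frac12|x|^{-3/2}$. For such a vector in the $(x_3,x_4)$-plane, $\partial_{ee}W\le-\frac12|x|^{-3/2}$. Also $|D^2W|\le C|x|^{-3/2}$. So with $\lambda=1$ and $\Lambda$ large, $\pm\mathcal M^\pm(-D^2W)\ge|x|^{-3/2}$.

Define $F(M,0)=\operatorname{tr}M$ and, for $x\ne0$,
$$F(M,x)=\max\Big\{\mathcal M^-\big(M-D^2W(x)\big),\ \min\big\{\operatorname{tr}M,\ \mathcal M^+\big(M-D^2W(x)\big)\big\}\Big\}.$$
This operator satisfies (1). It equals $\operatorname{tr}M$ when $|M|\le c|x|^{-3/2}$, so it is continuous and $F(0,x)=0$.

We have $F(D^2W,x)=0$ for $x\neq0$. No $C^2$ function touches $W$ at $0$, since $W=\pm|x|^{1/2}$ on the two planes. Thus $W+2$ is a positive viscosity solution in $B_1$.

Take $f=0$, $g=1$, $\underline u=W+2$ and $\phi=\underline u|_{\partial B_1}$. Then $\underline u$ is a strict minorant and belongs to $\mathcal S$. So $u=W+2$, which is not Lipschitz near $0$.

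## References

- [BP] G. Barles, B. Perthame, *Discontinuous solutions of deterministic optimal stopping time problems*, RAIRO Modél. Math. Anal. Numér. 21 (1987).
- [C] L. Caffarelli, *A Harnack inequality approach to the regularity of free boundaries*. I, Rev. Mat. Iberoam. 3 (1987); II, Comm. Pure Appl. Math. 42 (1989); III, Ann. Sc. Norm. Super. Pisa 15 (1988).
- [CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.
- [CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. AMS 27 (1992).
- [CV] M. Carducci, B. Velichkov, *Existence and regularity in the fully nonlinear one-phase free boundary problem*, arXiv:2501.12101.
- [D] D. De Silva, *Free boundary regularity for a problem with right hand side*, Interfaces Free Bound. 13 (2011).
- [DFS1] D. De Silva, F. Ferrari, S. Salsa, *Free boundary regularity for fully nonlinear non-homogeneous two-phase problems*, J. Math. Pures Appl. 103 (2015).
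- [DFS2] D. De Silva, F. Ferrari, S. Salsa, *Regularity of higher order in two-phase free boundary problems*, Trans. AMS 371 (2019).
- [DFS3] D. De Silva, F. Ferrari, S. Salsa, *Perron's solutions for two-phase free boundary problems with distributed sources*, arXiv:1411.4637.
- [K] S. Koike, *Perron's method – revisited*, RIMS Kôkyûroku 1428 (2005).
- [KS] S. Koike, A. Święch, *Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients*, J. Math. Soc. Japan 61 (2009).
- [LZ1] D. Li, K. Zhang, *Regularity for fully nonlinear elliptic equations with oblique boundary conditions*, Arch. Ration. Mech. Anal. 228 (2018); arXiv:1901.06135.
- [LZ2] Y. Lian, K. Zhang, *Boundary pointwise regularity and applications to the regularity of free boundaries*, arXiv:2204.09304.
- [Sa] M. Safonov, *Unimprovability of estimates of Hölder constants for solutions of linear elliptic equations with measurable coefficients*, Mat. Sb. 132 (1987).
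- [St] E. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton, 1970.
- [STV] S. Salsa, F. Tulone, G. Verzini, *Existence of viscosity solutions to two-phase problems for fully nonlinear equations with distributed sources*, Math. Eng. 1 (2019).
- [Sw] A. Święch, *$W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations*, Adv. Differential Equations 2 (1997).
- [W] P.-Y. Wang, *Existence of solutions of two-phase free boundary problems for fully nonlinear elliptic equations of second order*, J. Geom. Anal. 13 (2003).
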